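\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\So}{\mathcal S}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}[1]{\noindent\textbf{Proof of #1.}}
\newcommand{\step}[2]{\par\medskip\noindent\textit{#1 step}: #2\par\smallskip}

\title{The high-contrast magneto-transport law for arbitrary two-phase microstructures. Sharp estimates in dimension two and fibered media in dimension three}
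\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Briane and Pater showed that, after homogenization, a magnetic field acts on certain planar high-contrast two-phase conductors by modifying the conductivity of the highly conducting phase. We prove this law for every measurable microstructure, every contrast and every field strength, without passing to a limit. The potential differs from that of an explicit symmetric problem by the inverse of the contrast in the uniform norm, and by the square root of this quantity in $H^1$. Both orders are optimal. The only assumption is that the domain has no arbitrarily small holes, and a counterexample shows that it cannot be dropped. The main tool is a bound for the determinant of two currents with a constant independent of the conductivity. In dimension three we prove the corresponding law for non-periodic arrays of parallel fibers, including the regimes with nonlocal effects.
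\end{abstract}

\section{Introduction}

Uniformly elliptic sequences of conductivities are compact for the $H$-convergence of Murat and Tartar \cite{MT}. When only a lower bound is available, the dimension matters. Highly conducting fibers can create nonlocal terms in dimension three \cite{FK,BB}. In the plane the limit energy remains local \cite{BC1}, and the solutions obey pointwise estimates which do not involve the upper bound \cite{BC2}.

A magnetic field $h$ adds an antisymmetric part to the conductivity. We study the Dirichlet problem
\begin{equation}\label{pb}
-\divg\big(\sigma(h)\n u\big)=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
for a mixture of two isotropic phases. If $\chi$ is the characteristic function of the set $\omega$ occupied by the second phase, the conductivity is
\begin{itemize}
\item in dimension two, with $h\in\R$ and $J:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$,
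\begin{equation}\label{mod2}
\sigma(h)=(1-\chi)(\alpha_1I_2+\beta_1hJ)+\chi\,(\alpha_2I_2+\beta_2hJ);
\end{equation}
\item in dimension three, with $h\in\R^3$ and $\mathscr E(h)x:=h\times x$,
\begin{equation}\label{mod3}
\sigma(h)=(1-\chi)\big(\alpha_1I_3+\beta_1\mathscr E(h)\big)+\chi\,\big(\alpha_2I_3+\beta_2\mathscr E(h)\big).
\end{equation}
\end{itemize}
The phases are labelled so that $0<\alpha_1\le\alpha_2$.

For the effective tensors of planar composites, the transformation of Dykhne \cite{Dy} and Milton \cite{Mi} reduces \eqref{mod2} to a symmetric conductivity. Building on the duality theorem of Briane and Manceau \cite{BM}, Briane and Pater \cite[Theorem 2.2]{BP} extended this reduction to high-contrast sequences. They assume that $\theta_n:=|\omega_n|\to0$, that
\begin{equation}\label{BPhyp}
\theta_n^{-1}\chi_n\text{ converges weakly-$*$ to a bounded function},\qquad
\theta_n\alpha_{2,n}\to\bar\alpha_2>0,\qquad\theta_n\beta_{2,n}\to\bar\beta_2,
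\end{equation}
and they obtain, along a subsequence, the homogenized conductivity
\begin{equation}\label{BPlaw}
\sigma_*(h)=\sigma_*^0\big(\alpha_1,\bar\alpha_2+\bar\alpha_2^{-1}\bar\beta_2^2h^2\big)+\beta_1hJ,
\end{equation}
where $\sigma_*^0$ is the homogenized conductivity at zero field. They also treat periodic planar media, and periodic fibers in dimension three. Camar-Eddine and Pater \cite{CP} used \eqref{BPlaw} to homogenize general columnar composites, under conditions which exclude nonlocal effects. All these results are qualitative.

\bigskip
In dimension two we show that the law needs no assumption on the microstructure or on the coefficients, and we determine its error. Set
\begin{equation}\label{gam}
\gamma:=\alpha_2+\frac{(\beta_2-\beta_1)^2h^2}{\alpha_2},\qquad
\tau:=\frac{|(\beta_2-\beta_1)h|}{\sqrt{\alpha_2^2+(\beta_2-\beta_1)^2h^2}}\in[0,1),
\end{equation}
and let $u^0$ solve the Dirichlet problem for the symmetric conductivity $\big((1-\chi)\alpha_1+\chi\gamma\big)I_2$. We suppose only that, for some $\delta>0$,
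\begin{equation}\label{H}
\text{every connected component of }\R^2\setminus\Omega\text{ has diameter at least }\delta.
\end{equation}
This holds for all bounded Lipschitz domains and all bounded simply connected domains. We prove (Theorem \ref{main}) that for $p>1$,
\begin{equation}\label{intro}
\|u-u^0\|_{L^\infty}\le C\,\frac{\tau}{\alpha_2}\,\|f\|_{L^p},\qquad
\|\n u-\n u^0\|_{L^2}\le C\sqrt{\frac{\tau}{\alpha_1\alpha_2}}\,\|f\|_{L^p},
\end{equation}
where $C$ depends only on $\diam\Omega$, $\delta$ and $p$. Formula \eqref{BPlaw} follows. The law now also covers phases which concentrate on curves or keep a positive volume, conductivities unbounded in $L^1$, and unbounded ratios $\beta_{2,n}/\alpha_{2,n}$. The factor $\tau/\alpha_2$ in the first estimate is optimal for all values of the parameters, and the power of $\alpha_2$ in the second is optimal (Proposition \ref{opt}). Without \eqref{H} the law can fail even qualitatively (Proposition \ref{holes}).

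As in \cite{Dy,Mi,BP}, we start by adding a constant antisymmetric matrix to the resistivity. This operation preserves neither the source term nor the Dirichlet condition, and the difficulty is to measure the defect uniformly in $\omega$. To this end we prove that, for any symmetric conductivity $A$ in a disk and any two potentials $v,w$ vanishing on its boundary,
\[
\Big|\int\det(A\n v,A\n w)\Big|\le\frac12\,\|\divg(A\n v)\|_{L^1}\,\|\divg(A\n w)\|_{L^1}.
\]

\bigskip
In dimension three we consider any family of separated parallel fibers, with arbitrary positions and radii. We show (Theorem \ref{th3}) that the field can again be removed by modifying $\alpha_2$, with an error $O(\alpha_2^{-1/2})$ in the operator norm from $H^{-1}$ to $H^1_0$. Neither periodicity nor the capacitary condition of \cite[Theorem 4.1]{BP} is needed. Here, as in \cite{BP}, the ratio of the antisymmetric to the symmetric part must remain bounded. Operator estimates for a different problem, with periodic and highly anisotropic fibers, are given in \cite{CK}. In contrast with the plane, no such modification of $\alpha_2$ is valid for all three-dimensional microstructures (Remark \ref{layers}).

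\bigskip
Section \ref{s2} proves the two-dimensional estimates, Section \ref{s3} shows their optimality, and Section \ref{s4} treats the fibers.

\subsection*{Notations}
\begin{itemize}
\item $\Omega$ is a bounded open set, $\mathbf n$ is an outward unit normal, and $\T:=\R/\Z$.
\item $\|\cdot\|_p$ is the $L^p$ norm, $p':=p/(p-1)$, and $\|\mu\|$ is the total variation of a measure $\mu$. The space $H^1_0(\Omega)$ is normed by $\|\n\cdot\|_2$, and its elements are extended by zero.
\item For matrices, $A\le B$ means that $A\xi\cdot\xi\le B\xi\cdot\xi$ for all $\xi$, and $|A|$ is the operator norm.
\item $\mathcal A(\Omega)$ is the set of bounded, measurable, uniformly coercive matrix fields on $\Omega$. For $\sigma\in\mathcal A(\Omega)$ and $f\in H^{-1}(\Omega)$, $\So_\sigma f\in H^1_0(\Omega)$ is the solution of $-\divg(\sigma\n u)=f$.
\item $T_M(t):=\max(-M,\min(t,M))$, and $C,c$ are positive constants whose values may change.
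\end{itemize}

Adding a constant antisymmetric matrix to $\sigma$ does not change $\So_\sigma$. If $A\in\mathcal A(\Omega)$ is symmetric, $j:=\sigma\n\So_\sigma f$ and $k:=A\n\So_Ag$, then
\begin{equation}\label{id}
\langle g,\So_\sigma f-\So_Af\rangle=\langle g,\So_\sigma f\rangle-\langle f,\So_Ag\rangle=\int_\Omega(\sigma^{-1}-A^{-1})j\cdot k .
\end{equation}
The notion of convergence in \eqref{BPlaw} is the following one, from \cite{BM}.

\begin{Def}
In dimension two, $\sigma_n$ $H(\mathcal M)$-converges to $\sigma_*$ if, for every $f\in H^{-1}(\Omega)$, $\So_{\sigma_n}f\rightharpoonup\So_{\sigma_*}f$ in $H^1_0(\Omega)$ and $\sigma_n\n\So_{\sigma_n}f\rightharpoonup\sigma_*\n\So_{\sigma_*}f$ weakly-$*$ in the sense of measures.
\end{Def}

\section{A general two-dimensional medium}\label{s2}

\subsection{An inequality for two currents}

\begin{Lem}\label{key}
Let $D\subset\R^2$ be an open disk and let $A\in\mathcal A(D)$ be symmetric. Let $v,w\in H^1_0(D)$ be such that $\mu:=-\divg(A\n v)$ and $\nu:=-\divg(A\n w)$ are measures with compact support in $D$. Then
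\begin{equation}\label{keyineq}
\Big|\int_DA\n v\cdot JA\n w\Big|\le\frac12\,\|\mu\|\,\|\nu\|.
\end{equation}
\end{Lem}

\begin{Rem}\upshape
Level sets of Green functions were used by Chanillo and Li \cite{CL} to prove Wente-type estimates for general planar operators. The positivity of $m$ in the third step below is that of a Jacobian, in the spirit of Bauman, Marini and Nesi \cite{BMN}.
\end{Rem}

\pf{Lemma \ref{key}} We use the Green function and its stream function as coordinates. In these coordinates the left-hand side of \eqref{keyineq} can be written as the integral of $\mu$ against a function bounded by $1/2$.

\step{First}{Reductions.}
Mollifying $\mu$ and $\nu$ does not increase their masses and approximates them in $H^{-1}(D)$. Approximating $A$ a.e.\ by smooth symmetric matrices with the same bounds gives strong convergence of the solutions in $H^1_0(D)$. We may thus assume that $A\in C^\infty(\bar D)$ and $\mu,\nu\in C_c^\infty(D)$. Then $w$ is the integral against $\nu(y)\,dy$ of the Green functions with pole $y$, whose gradients are bounded in $L^1(D)$. It is therefore enough to prove, for the Green function $G$ with a fixed pole $y$ and for every $v\in C^\infty(\bar D)$ vanishing on $\partial D$, that
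\begin{equation}\label{red}
\Big|\int_DA\n v\cdot JA\n G\Big|\le\frac12\int_D|\divg(A\n v)|.
\end{equation}
Let $\varphi\in C_c^\infty(\R^2)$ be equal to $1$ near $0$. The function $\varphi\big(\frac{x-y}\e\big)\big(v(x)-v(y)\big)$ is supported in a disk of radius $O(\e)$, its gradient is bounded, and its Hessian is $O(1/\e)$. Subtracting it from $v$ changes both sides of \eqref{red} by $o(1)$. So we may assume that $v$ is constant near $y$.

\step{Second}{A change of variables.}
Choose a large regular value $T$ of $G$ such that $v$ is constant on $\{G\ge T\}$. The sets $\{G>T\}$ and $\{G<T\}$ are connected by the maximum principle. Hence $R:=\{0\le G\le T\}$ is a smooth closed annulus. The field $\n G$ is normal to $\partial R$ and does not vanish there, by the Hopf lemma and the choice of $T$. Interior critical points of a nonconstant solution are isolated and have negative index \cite{HW,AM}. The indices add up to zero in an annulus, so $G$ has no critical point in $R$.

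The field $JA\n G$ is curl-free in $R$, and its circulation along each level curve of $G$ is $\pm1$. It is thus the gradient of a smooth map $\psi:R\to\T$. We have
\[
\det(\n G,\n\psi)=A\n G\cdot\n G>0,\qquad A\n G\cdot\n\psi=0,\qquad A\n\psi\cdot\n\psi=(\det A)\,A\n G\cdot\n G,
\]
the last identity being a consequence of $AJA=(\det A)J$. Hence $(t,\theta):=(G,\psi)$ is a diffeomorphism from $R$ onto $Q:=[0,T]\times\T$, and it transforms the conductivity $A$ into $\mathrm{diag}(1,d)$, where $d:=\det A$. With $Lv:=v_{tt}+(d\,v_\theta)_\theta$, inequality \eqref{red} becomes
\begin{equation}\label{cyl}
\Big|\int_Qd\,v_\theta\Big|\le\frac12\int_Q|Lv|,
\end{equation}
for a smooth function $v$ which is constant on each component of $\partial Q$.

\step{Third}{A bounded corrector.}
Let $z\in C^\infty(Q)$ solve $Lz=d_\theta$, with $z=0$ on $\partial Q$. Integrating in $\theta$, we see that $\int_\T z\,d\theta$ is affine in $t$, hence identically zero. The function $m:=1-z_\theta$ satisfies $z_{tt}=(dm)_\theta$, so that
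\[
m_{tt}+(dm)_{\theta\theta}=0\ \text{ in }Q,\qquad m=1\ \text{ on }\partial Q.
\]
Given a smooth $\varphi\ge0$, let $q$ solve $q_{tt}+d\,q_{\theta\theta}=-\varphi$, with $q=0$ on $\partial Q$. Then $q\ge0$, and integration by parts gives
\[
\int_Qm\,\varphi=\int_\T q_t(0,\theta)\,d\theta-\int_\T q_t(T,\theta)\,d\theta\ge0.
\]
Thus $m\ge0$, that is, $z_\theta\le1$. Since $z(t,\cdot)$ has zero mean,
\[
z(t,\theta)=\int_0^1\big(z(t,\theta)-z(t,\theta-\xi)\big)\,d\xi\le\frac12.
\]
Using $\theta+\xi$ instead of $\theta-\xi$ gives $z\ge-1/2$.

\step{Fourth}{Conclusion.}
On each component of $\partial Q$ we have $z=0$, $\int_\T z_t\,d\theta=0$, and $v$ is constant. The boundary terms in Green's formula therefore vanish, and
\[
\int_Qd\,v_\theta=-\int_Qv\,Lz=-\int_Qz\,Lv.
\]
This proves \eqref{cyl}. \qed

\subsection{Two perturbation estimates}

In the rest of Section \ref{s2}, $\Omega$ satisfies \eqref{H}, $1<p<\infty$, and the constants $C,c$ depend only on $\diam\Omega$, $\delta$ and $p$. We fix a disk $D$ of radius $2\diam\Omega$ centered in $\Omega$.

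\begin{Prop}\label{shift}
Let $A\in\mathcal A(\Omega)$ be symmetric with $A\le\Lambda I_2$, let $s\in\R$, and set $\hat\sigma:=(A^{-1}-sJ)^{-1}$. Then, for every $f\in L^p(\Omega)$,
\[
\|\So_{\hat\sigma}f-\So_Af\|_\infty\le2|s|\,\|f\|_1+Cs^2\Lambda\,\|f\|_p.
\]
\end{Prop}

\begin{Prop}\label{lip}
Let $\sigma,\sigma'\in\mathcal A(\Omega)$, not necessarily symmetric, satisfy $\sigma,\sigma'\ge I_2$. Then, for every $f\in L^p(\Omega)$,
\[
\|\So_\sigma f-\So_{\sigma'}f\|_\infty\le C\,\|\sigma-\sigma'\|_\infty\,\|f\|_p.
\]
\end{Prop}

\begin{Rem}\upshape
The constant in Proposition \ref{lip} does not depend on an upper bound for $\sigma$ or $\sigma'$. Its proof combines the use of capacity and of the maximum principle, as in \cite{BC2}, with Widman's hole-filling argument \cite{Wi}, applied here to level sets of a Green function.
\end{Rem}

It suffices to prove both propositions when $\Omega$ is smooth, the coefficients belong to $C^\infty(\bar\Omega)$, and $f\in C_c^\infty(\Omega)$. Indeed, exhaust $\Omega$ by smooth open sets $\Omega_i\Subset\Omega$, and add to $\Omega_i$ those components of its complement which lie in $\Omega$. Each remaining component contains a component of $\R^2\setminus\Omega$, so $\Omega_i$ satisfies \eqref{H} with the same $\delta$. Then mollify $A$, $\sigma$ and $\sigma'$. These approximations preserve the assumptions, the solutions converge in $H^1_0$, and the estimates pass to the limit. \emph{We work in this smooth setting in the two proofs.}

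We use three classical facts. First, if $j=\sigma\n\So_\sigma f$, then
\begin{equation}\label{flux}
\int_\Omega j\cdot\n\varphi=\int_\Omega f\varphi+\int_{\partial\Omega}\varphi\,j\cdot\mathbf n\quad\text{for }\varphi\in H^1(\Omega),\qquad\int_{\partial\Omega}|j\cdot\mathbf n|\le\|f\|_1.
\end{equation}
The inequality follows by treating $f^+$ and $f^-$ separately, since $f\ge0$ implies $j\cdot\mathbf n\le0$.

Second, if $\sigma\ge I_2$ in a bounded open set $U$, the solution of the Dirichlet problem in $U$ is bounded by $C_p|U|^{1/p'}\|f\|_p$, whatever the upper bound of $\sigma$ (Stampacchia \cite{St}).

Third, the capacity in $D$ of a set $F$ is at least $c/\ln(C/|F|)$, and at least $c/\ln(C/\diam F)$ if $F$ is connected (see \cite{PS,Ah}). Suppose that $v$ vanishes outside $D$, and that for all $M>0$ the function $T_Mv$ is Lipschitz with $\int|\n T_Mv|^2\le KM$. Using $|T_Mv|/M$ as a test function for the capacity, we obtain
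\begin{equation}\label{cap}
\big|\{|v|\ge M\}\big|\le Ce^{-cM/K},\qquad\diam F\le Ce^{-cM/K}\quad\text{for every connected }F\subset\{|v|\ge M\}.
\end{equation}

\medskip
\pf{Proposition \ref{shift}} Let $g\in C_c^\infty(\Omega)$, and set $u:=\So_{\hat\sigma}f$, $j:=\hat\sigma\n u$, $w:=\So_Ag$, $k:=A\n w$. By \eqref{id},
\begin{equation}\label{first}
\int_\Omega g\,(u-\So_Af)=s\int_\Omega j\cdot Jk.
\end{equation}
We estimate the right-hand side by decomposing $Jk$.

\step{First}{The gradient part of $Jk$.}
Extend $w$ and $k$ by zero. Let $A_\e$ be equal to $A$ in $\Omega$ and to $\e I_2$ in $D\setminus\Omega$. Then $k=A_\e\n w$ in $D$, and by \eqref{flux} $\divg k$ is a compactly supported measure of mass at most $2\|g\|_1$. Define $\zeta_\e\in H^1_0(D)$ by
\[
\divg\big(A_\e(Jk-\n\zeta_\e)\big)=0\quad\text{in }D.
\]
For $\varphi\in C_c^\infty(D)$, let $v\in H^1_0(D)$ solve $-\divg(A_\e\n v)=\varphi$. Lemma \ref{key} gives
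\[
\Big|\int_D\zeta_\e\varphi\Big|=\Big|\int_DA_\e\n v\cdot JA_\e\n w\Big|\le\|\varphi\|_1\|g\|_1.
\]
Hence $\|\zeta_\e\|_\infty\le\|g\|_1$. Moreover, $\int_DA_\e\n\zeta_\e\cdot\n\zeta_\e\le\int_\Omega AJk\cdot Jk$. Along a subsequence $\e\to0$, we thus have $\zeta_\e\rightharpoonup\zeta$ in $H^1(\Omega)$ and $\e\n\zeta_\e\to0$ in $L^2(D\setminus\Omega)$.

The field $A(Jk-\n\zeta)$, extended by zero outside $\Omega$, is therefore divergence-free in $\R^2$. In particular $\zeta$ solves a Neumann problem with smooth data, and $\zeta\in C^\infty(\bar\Omega)$. Write this field as $J\n H$. The function $H$ is Lipschitz and constant on each component of $\R^2\setminus\Omega$, and we choose it to vanish on the unbounded one. We have obtained
\begin{equation}\label{hodge}
Jk=\n\zeta+A^{-1}J\n H\ \text{ in }\Omega,\qquad\|\zeta\|_\infty\le\|g\|_1.
\end{equation}

\step{Second}{Estimate of $H$.}
The field $J\n T_MH$ is divergence-free in $\R^2$ and vanishes outside $\Omega$, so it is orthogonal to $\n\zeta$. Multiplying \eqref{hodge} by this field and using \eqref{flux}, we get
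\[
\Lambda^{-1}\int|\n T_MH|^2\le\int_\Omega k\cdot\n T_MH\le2M\|g\|_1.
\]
Apply \eqref{cap} with $K=2\Lambda\|g\|_1$. The first estimate bounds $\|H\|_{p'}$. The second, together with \eqref{H}, bounds the value of $H$ on each component of $\R^2\setminus\Omega$. Hence
\begin{equation}\label{Hb}
\|H\|_{p'}+\max_{\partial\Omega}|H|\le C\Lambda\|g\|_1.
\end{equation}

\step{Third}{Conclusion.}
We have $A^{-1}j=\n u+sJj$, and $\int_\Omega\n u\cdot J\n H=0$ because $u\in H^1_0(\Omega)$. By \eqref{hodge},
\[
\int_\Omega j\cdot Jk=\int_\Omega j\cdot\n\zeta+s\int_\Omega j\cdot\n H.
\]
By \eqref{flux}, the first integral on the right is at most $2\|f\|_1\|g\|_1$ in absolute value. By \eqref{flux} and \eqref{Hb}, the second is at most $C\Lambda\|f\|_p\|g\|_1$. Insert these bounds in \eqref{first} and take the supremum over $\|g\|_1\le1$. \qed

\pf{Proposition \ref{lip}} Let $\|f\|_p=1$, fix $y\in\Omega$, and set $\sigma_\lambda:=(1-\lambda)\sigma+\lambda\sigma'$ for $\lambda\in[0,1]$. Let $u:=\So_{\sigma_\lambda}f$, and let $G$ be the Green function of $\sigma_\lambda^{\rm T}$ with pole $y$. Differentiating the equation gives
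\[
\partial_\lambda u(y)=-\int_\Omega(\sigma'-\sigma)\n u\cdot\n G.
\]
It is enough to prove that $\int_\Omega|\n u||\n G|\le C$. From now on we write $\sigma$ for $\sigma_\lambda$, and we set
\[
U_t:=\{G>t\},\qquad E(t):=\int_{U_t}\sigma\n u\cdot\n u.
\]
Note that $E(0)\le C$. Since $\int_{\{t<G<t'\}}\sigma\n G\cdot\n G=t'-t$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{sum}
\int_\Omega|\n u||\n G|\le\sum_{i\ge0}E(i)^{1/2}.
\end{equation}
We show that $E$ decays exponentially.

\step{First}{The level sets of $G$.}
The set $U_t$ is connected by the maximum principle. By \eqref{cap} with $K=1$,
\begin{equation}\label{small}
|U_t|+\diam U_t+\|(G-t)^+\|_{p'}\le Ce^{-ct}.
\end{equation}
Choose an integer $t_0\ge1$, depending only on these constants and on $\delta$, such that $\diam U_{t_0}<\delta$. Let $t>t_0$ be a regular value of $G$. A bounded component of $\R^2\setminus U_t$ would have diameter less than $\delta$, so it would lie in $\Omega$ by \eqref{H}. Then $G$ would be constant on it by the maximum principle, which is impossible at a regular value. Hence $\Gamma_t:=\partial U_t$ is a single closed curve.

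The measure $\pi_t$ with density $\sigma\n G\cdot\n G/|\n G|$ on $\Gamma_t$ has mass one, so $\int_{\Gamma_t}|\n G|\le1$. The oscillation $\kappa(t)$ of $u$ on $\Gamma_t$ therefore satisfies
\[
\kappa(t)^2\le\Big(\int_{\Gamma_t}|\n u|\Big)^2\le\int_{\Gamma_t}\frac{|\n u|^2}{|\n G|}.
\]
By Sard's theorem and the coarea formula,
\begin{equation}\label{osc}
\int_i^{i+1}\kappa(t)^2\,dt\le E(i)-E(i+1)\qquad\text{for }i\ge t_0.
\end{equation}

\step{Second}{Decay of the energy.}
For $t$ as above, let $v:=u-u(x_t)$, where $x_t\in\Gamma_t$. The maximum principle, Stampacchia's bound and \eqref{small} give $|v|\le\kappa(t)+Ce^{-ct}$ in $U_t$. We test the equation of $u$ with $v\,(G-t)^+$, which is legitimate since $u$ is smooth and $G\in W^{1,1}$. Using the equation of $G$ and \eqref{small}, we obtain
\begin{align*}
\int_{U_t}(G-t)\,\sigma\n u\cdot\n u
&=\int_{U_t}fv\,(G-t)-\frac12\int_{U_t}\n(v^2)\cdot\sigma^{\rm T}\n G\\
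&=\int_{U_t}fv\,(G-t)+\frac12\int_{\Gamma_t}v^2\,d\pi_t-\frac12v(y)^2
\ \le\ \kappa(t)^2+Ce^{-ct}.
\end{align*}
For $t\in(i,i+1)$ the left-hand side is at least $E(i+2)$. Integrating in $t$, and using \eqref{osc} and $E(i+1)\ge E(i+2)$, we get
\[
E(i+2)\le\frac12E(i)+Ce^{-ci}\qquad\text{for }i\ge t_0.
\]
Thus $E(i)\le Ce^{-ci}$ for all $i\geq 0$, and the series in \eqref{sum} is bounded by $C$. \qed

\subsection{The law for two-phase media}

\begin{Theo}\label{main}
Let $\Omega\subset\R^2$ be a bounded open set satisfying \eqref{H}, and let $1<p<\infty$. There is a constant $C$, depending only on $\diam\Omega$, $\delta$ and $p$, with the following property. Let $\omega\subset\Omega$ be measurable, let $0<\alpha_1\le\alpha_2$ and $\beta_1,\beta_2,h\in\R$. Define $\sigma(h)$ by \eqref{mod2}, $\gamma$ and $\tau$ by \eqref{gam}, and set
\[
\sigma^0:=\big((1-\chi)\alpha_1+\chi\gamma\big)I_2.
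\]
For $f\in L^p(\Omega)$, the potentials $u:=\So_{\sigma(h)}f$, $u^0:=\So_{\sigma^0}f$ and the currents $j:=(\sigma(h)-\beta_1hJ)\n u$, $j^0:=\sigma^0\n u^0$ satisfy
\begin{gather}
\|u-u^0\|_\infty\le C\,\frac{\tau}{\alpha_2}\,\|f\|_p,\label{m1}\\
\alpha_1\int_\Omega|\n u-\n u^0|^2+\int_\Omega(\sigma^0)^{-1}(j-j^0)\cdot(j-j^0)\le C\,\frac{\tau}{\alpha_2}\,\|f\|_p^2.\label{m2}
\end{gather}
\end{Theo}

\pf{Theorem \ref{main}} Subtract $\beta_1hJ$ from $\sigma(h)$ and divide by $\alpha_1$. By homogeneity, we are reduced to $\alpha_1=1$ and
\begin{equation}\label{norm}
\sigma=(1-\chi)I_2+\chi\,(aI_2+bJ),\qquad a\ge1,\quad b\in\R.
\end{equation}
Write $A:=\sigma^0$ and $s:=b/(a^2+b^2)$. Then $\gamma=(a^2+b^2)/a$, and
\begin{equation}\label{alg}
\sigma^{-1}=A^{-1}-s\chi J,\qquad|s|\le\frac12,\qquad s^2\gamma=\frac{\tau^2}a,\qquad\frac\tau a\le|s|+s^2\gamma\le\sqrt2\,\frac\tau a.
\end{equation}
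The matrix $\hat\sigma:=(A^{-1}-sJ)^{-1}$ is equal to $\sigma$ in $\omega$, and to $(I_2+sJ)/(1+s^2)$ in $\Omega\setminus\omega$. Hence $\hat\sigma\ge\frac45I_2$ and $|\hat\sigma-\sigma|\le|s|$. Proposition \ref{lip}, applied to $\frac54\sigma$ and $\frac54\hat\sigma$, and Proposition \ref{shift} with $\Lambda=\gamma$ give
\[
\|u-u^0\|_\infty\le\|\So_\sigma f-\So_{\hat\sigma}f\|_\infty+\|\So_{\hat\sigma}f-\So_Af\|_\infty\le C\big(|s|+s^2\gamma\big)\|f\|_p.
\]
This is \eqref{m1}.

By \eqref{alg}, $\int A^{-1}j\cdot j=\int fu$. We also have $\int A^{-1}j\cdot j^0=\int A^{-1}j^0\cdot j^0=\int fu^0$. Therefore
\[
\int_\Omega A^{-1}(j-j^0)\cdot(j-j^0)=\int_\Omega f\,(u-u^0)\le C\,\frac\tau a\,\|f\|_p^2.
\]
Finally,
\begin{equation}\label{grad}
\n u-\n u^0=A^{-1}(j-j^0)-s\chi Jj,
\end{equation}
where $A\ge I_2$ and $s^2\int_\omega|j|^2\le s^2\gamma\int fu\le C\tau^2a^{-1}\|f\|_p^2$. This proves \eqref{m2}. \qed

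\begin{Cor}\label{cor}
Assume \eqref{H}, and fix $\alpha_1>0$ and $\beta_1,h\in\R$. Let $\omega_n$ be any measurable sets, $\beta_{2,n}$ any real numbers, and let $\alpha_{2,n}\to\infty$. With the notation of Theorem \ref{main}, for every $f\in H^{-1}(\Omega)$,
\[
u_n-u_n^0\longrightarrow0\quad\text{strongly in }H^1_0(\Omega).
\]
If in addition $|\omega_n|\gamma_n$ is bounded, then
\[
\sigma_n(h)\n u_n-(\sigma_n^0+\beta_1hJ)\n u_n^0\longrightarrow0\quad\text{strongly in }L^1(\Omega)^2.
\]
In that case $\sigma_n^0$ $H(\mathcal M)$-converges to $\sigma_*^0$ if and only if $\sigma_n(h)$ $H(\mathcal M)$-converges to $\sigma_*^0+\beta_1hJ$.
\end{Cor}

\pf{Corollary \ref{cor}} The left-hand side of \eqref{m2} is always at most $C\alpha_1^{-1}\|f\|_{H^{-1}}^2$, by the energy identities above. It tends to zero for $f\in L^2(\Omega)$, hence for every $f\in H^{-1}(\Omega)$ by density. If $|\omega_n|\gamma_n$ is bounded, then $\sigma_n^0$ is bounded in $L^1$, and the Cauchy--Schwarz inequality gives $j_n-j_n^0\to0$ in $L^1$. The remaining assertions follow. \qed

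\begin{Rem}\upshape
Under \eqref{BPhyp} we have $\theta_n\gamma_n\to\bar\alpha_2+\bar\alpha_2^{-1}\bar\beta_2^2h^2$, and Corollary \ref{cor} gives \eqref{BPlaw}. The theorem of \cite{BP} is stated for any bounded open set with $|\partial\Omega|=0$. Under its assumptions the $H(\mathcal M)$-limits are local, by the usual argument based on the div-curl lemma \cite[Lemma 2.1]{BP}. Applying the corollary in disks recovers the formula for these sets as well.
\end{Rem}

\begin{Rem}\upshape
Isotropy is not essential. Let the phases be $S_i(x)+b_iJ$, with $b_i$ constant and $S_i$ symmetric. Assume that $I_2\le S_1\le KI_2$, that $S_2\ge aI_2$ with $a\ge1$, and that $\det S_2=\Delta$ is constant. Put $b:=b_2-b_1$, $s:=b/(\Delta+b^2)$, and
\[
A:=(1-\chi)S_1+\chi\,(1+b^2/\Delta)\,S_2.
\]
Then $(\sigma-b_1J)^{-1}=A^{-1}-s\chi J$, $|s|\le1/(2a)$ and $s^2|A|\le K/a$. Outside $\omega$, the matrix $\hat\sigma=(S_1+s\det S_1\,J)/(1+s^2\det S_1)$ is coercive and within $O(|s|)$ of $S_1$, with constants depending on $K$. The same proof gives \eqref{m1} and \eqref{m2} with $\alpha_1=1$, $\sigma^0=A$, $1/a$ in place of $\tau/\alpha_2$, and $C$ depending also on $K$.
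\end{Rem}

\section{Optimality in dimension two}\label{s3}

Throughout this section we use the normalization \eqref{norm}.

\subsection{The error terms}

\begin{Prop}\label{opt}
Let $\Omega\ne\emptyset$ be a bounded open set satisfying \eqref{H}.
\begin{itemize}
\item[(i)] There is $c=c(\Omega)>0$ such that, for all $a\ge1$ and $b\in\R$, one can find $\omega$ and $f$ with $\|f\|_\infty\le1$ and $\|u-u^0\|_1\ge c\,\tau/a$.
\item[(ii)] Let $b=\lambda a$, with $\lambda\ne0$ fixed. There are $f\in C_c^\infty(\Omega)$ and rectangles $\omega_a$ of area $O(1/a)$ such that $\liminf_{a\to\infty}\sqrt a\,\|\n u-\n u^0\|_2>0$.
\end{itemize}
\end{Prop}

\pf{Proposition \ref{opt}} (i) By \eqref{alg}, it is enough to produce an error of order $s^2\gamma$ and an error of order $|s|$. For $\omega=\Omega$ we have
\[
u-u^0=(a^{-1}-\gamma^{-1})\,\So_{I_2}f=s^2\gamma\,\So_{I_2}f,
\]
which gives the first.

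For the second, translate and dilate so that $B(0,3)\subset\Omega$, and take $\omega=B(0,1)$. Identify $\R^2$ with $\mathbb C$ and $J$ with multiplication by $\mathrm i$. For $\operatorname{Re}\Sigma\ge1$ and $|q|=1$, set
\[
V(x):=\frac q\Sigma\cdot x\ \text{ in }\omega,\qquad
V(x):=\frac12\Big(\frac q\Sigma+q\Big)\cdot x+\frac12\Big(\frac q\Sigma-q\Big)\cdot\frac x{|x|^2}\ \text{ outside }\omega,
\]
where the dot is the Euclidean product. This function solves the homogeneous equation for the conductivity equal to $\Sigma$ in $\omega$ and to $1$ outside, and its current in $\omega$ is $q$. Multiply it by a fixed function of $C_c^\infty(B(0,3))$ equal to $1$ in $B(0,2)$. The product solves the Dirichlet problem with a source bounded independently of $\Sigma$ and $q$.

Let $f$ be this source for $(\Sigma,q)=(a+\mathrm ib,1)$, and let $g$ be this source for $(\Sigma,q)=(\gamma,\mathrm i)$. By \eqref{id}, $\int g\,(u-u^0)=-\pi s$. Hence $\|u-u^0\|_1\ge c|s|$.

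\smallskip
(ii) We may assume that the segment $S:=[0,\ell]\times\{0\}$ lies in $\Omega$. Choose $\Phi\in C_c^\infty(\Omega)$ nonconstant on $S$, and set $f:=-\Delta\Phi$ and $\omega_a:=(0,\ell)\times(0,1/\gamma)$. We claim that
\begin{equation}\label{lowen}
\liminf_{a\to\infty}\ \gamma\int_{\omega_a}|\n u^0|^2>0.
\end{equation}
Otherwise $\gamma\int_{\omega_a}|\n u^0|\to0$ along a subsequence, by the Cauchy--Schwarz inequality. The equation then gives $u^0\rightharpoonup\Phi$ in $H^1_0(\Omega)$. By compactness of the trace, the averages $\gamma\int_0^{1/\gamma}u^0(\cdot,x_2)\,dx_2$ converge to $\Phi|_S$ in $L^2(0,\ell)$. But their derivatives tend to zero in $L^1(0,\ell)$, a contradiction.

By \eqref{m2}, $\|j-j^0\|_{L^2(\omega_a)}\le C\sqrt{\gamma/a}$. Together with \eqref{lowen}, this gives $\|j\|_{L^2(\omega_a)}\ge c\sqrt\gamma$ for large $a$. By \eqref{grad} and \eqref{alg},
\[
\|\n u-\n u^0\|_{L^2(\omega_a)}\ge c\,\tau a^{-1/2}-C(a\gamma)^{-1/2}.
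\]
Since $\tau>0$ is fixed and $\gamma\to\infty$, the result follows. \qed

We do not claim that the dependence on $\tau$ in \eqref{m2} is optimal as $\tau\to0$.

\subsection{A domain with small holes}

The next example rests on the Corbino effect: in an annulus between two electrodes, the radial conductance is governed by $a$ and not by $\gamma$.

\begin{Prop}\label{holes}
There are a bounded domain $\Omega\subset\R^2$ with $|\partial\Omega|=0$, a function $f\in L^\infty(\Omega)$, sets $\omega_n$, and coefficients $a_n\to\infty$ and $b_n=\lambda a_n$ with $\lambda$ fixed, such that
\[
\liminf_{n\to\infty}\int_\Omega f\,(u_n-u_n^0)>0.
\]
\end{Prop}

\pf{Proposition \ref{holes}} For $m\ge1$, let $x_m:=2^{-m}e_1$ and $D_m:=B(x_m,2^{-m-2})$. Let $U$ be the domain $B(0,1)\setminus\big(\{0\}\cup\bigcup_m\bar D_m\big)$, and let $f$ be the characteristic function of a disk $B\Subset U$. The trace and Poincar\'e inequalities, in a Lipschitz subdomain of $U$ containing $B$ and a collar around $D_m$, provide $L_m\ge2^m$ such that
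\[
\Big|\fint_Bv-\fint_{\partial D_m}v\Big|^2\le L_m\int_U|\n v|^2\qquad\text{for all }v\in H^1(B(0,2)).
\]
Let $K_m$ be the closed disk of center $x_m$ and radius $r_m:=2^{-m-2}e^{-L_m}$, and set
\[
\Omega:=B(0,2)\setminus\Big(\{0\}\cup\bigcup_mK_m\Big),\qquad\omega_n:=U\cup(\bar D_n\setminus K_n),\qquad a_n:=L_n.
\]
The constants below do not depend on $n$ or $\lambda$.

For $v\in H^1_0(\Omega)$, radial integration gives $\big|\fint_{\partial D_n}v\big|^2\le\frac{L_n}{2\pi}\int_{D_n}|\n v|^2$. Hence $(\int fv)^2\le CL_n\int_{\omega_n}|\n v|^2$. Taking $v=u_n^0$, for which $\gamma_n\int_{\omega_n}|\n v|^2\le\int fv$, we find
\[
\int_\Omega fu_n^0\le\frac{CL_n}{\gamma_n}=\frac C{1+\lambda^2}.
\]

Now let $\varphi$ be equal to $1$ in $U$, to $L_m^{-1}\ln(|x-x_m|/r_m)$ in $\bar D_m\setminus K_m$, and to $2-|x|$ for $1\le|x|<2$. Its Dirichlet integral in $D_m$ is $2\pi/L_m$, which is summable. It is bounded and vanishes continuously on $\partial\Omega\setminus\{0\}$, and a point has zero capacity. Thus $\varphi\in H^1_0(\Omega)$. The symmetric part $\sigma_n^s$ of $\sigma_n$ satisfies $\int\sigma_n^s\n\varphi\cdot\n\varphi\le C$, since $a_n=L_n$. The field $\chi_nJ\n\varphi$ is supported in $\bar D_n$ and is divergence-free, because $\varphi$ is radial there. The antisymmetric part of $\sigma_n$ therefore does not contribute when the equation is tested with $\varphi$, and
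\[
|B|=\int_\Omega f\varphi=\int_\Omega\sigma_n^s\n u_n\cdot\n\varphi\le C\Big(\int_\Omega fu_n\Big)^{1/2}.
\]
So $\int fu_n\ge c$, and it remains to choose $\lambda$ large. \qed

\section{A three-dimensional medium with arbitrary parallel fibers}\label{s4}

Let $\Omega:=\widetilde\Omega\times(0,L)$, where $\widetilde\Omega\subset\R^2$ is bounded and open. The second phase is a finite or countable union of fibers,
\begin{equation}\label{fib}
\omega:=\bigcup_iB(z_i,r_i)\times(0,L),\qquad\text{where the disks }B(z_i,2r_i)\subset\widetilde\Omega\text{ are pairwise disjoint}.
\end{equation}

\begin{Theo}\label{th3}
Let $\sigma(h)$ be given by \eqref{mod3} and \eqref{fib}, with $0<\alpha_1\le\alpha_2$. Set
\[
\eta:=\frac{\beta_2-\beta_1}{\alpha_2}\,h,\qquad\gamma:=\alpha_2\,\frac{1+|\eta|^2}{1+\eta_3^2},\qquad\sigma^0:=\big((1-\chi)\alpha_1+\chi\gamma\big)I_3.
\]
If $|\eta|\le K$, then for every $f\in H^{-1}(\Omega)$,
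\[
\|\So_{\sigma(h)}f-\So_{\sigma^0}f\|_{H^1_0(\Omega)}\le\frac{C_K}{\sqrt{\alpha_1\alpha_2}}\,\|f\|_{H^{-1}(\Omega)},
\]
where $C_K$ depends only on $K$.
\end{Theo}

\begin{Rem}\upshape
Take fibers of radius $\e_n\rho_n$ on a square lattice of period $\e_n$, discarding those too close to the lateral boundary. Let $\theta_n:=\pi\rho_n^2\to0$, $\theta_n\alpha_{2,n}\to\bar\alpha_2>0$ and $\theta_n\beta_{2,n}\to\bar\beta_2$. Then
\[
\theta_n\gamma_n\longrightarrow\bar\alpha_2\,\frac{\bar\alpha_2^2+\bar\beta_2^2|h|^2}{\bar\alpha_2^2+\bar\beta_2^2h_3^2}.
\]
This is the coefficient found in \cite[Theorem 4.1]{BP} under the condition $\e_n^2|\ln\rho_n|\to0$. By Theorem \ref{th3}, the same substitution for $\bar\alpha_2$ is valid in every regime, including the nonlocal one of \cite{FK,BB}. As in dimension two, $1/\gamma$ is the resistivity of the second phase along the direction of the current, once the antisymmetric part of the first phase has been subtracted. We do not know whether $C_K$ can be taken independent of $K$.
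\end{Rem}

\begin{Rem}\label{layers}\upshape
Some restriction on $\omega$ is necessary in dimension three. If $h=h_3e_3$ and $\chi$ depends only on $x_3$, then $\int\chi\,\mathscr E(h)\n u\cdot\n\varphi=0$ for all $u,\varphi\in H^1_0(\Omega)$. The solution is then exactly the zero-field solution, with $\alpha_2$ unchanged. For the same field, fibers parallel to $e_1$ replace $\alpha_2$ by $\alpha_2(1+|\eta|^2)$. In the scaling $\theta_n\alpha_{2,n}\to\bar\alpha_2$, the zero-field limit of each of these two periodic structures has conductivity $\alpha_1+\bar\alpha_2$ in the direction $e_1$. So, when $\bar\beta_2h_3\ne0$, no single modified value of $\alpha_2$ is valid for both.
\end{Rem}

The proof relies on the following estimate in one fiber. Let $B$ be the unit disk and $Z:=B\times(0,\ell)$. Let $V$ be the space of functions in $H^1(Z)$ which vanish for $x_3=0$ and $x_3=\ell$.

\begin{Lem}\label{one}
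Let $\ell>0$ and $0<\e\le1$. Call a pair $(\Sigma,U)$ admissible if $\Sigma$ is a constant matrix with $\Sigma\ge I_3$ and $|\Sigma|\le\Lambda$, if $U\in V$ with $\|\n U\|_2\le1$, and if
\begin{equation}\label{adm}
\Big|\int_Z\Sigma\n U\cdot\n\varphi\Big|\le\e\,\|\varphi\|_{H^1(Z)}\qquad\text{for all }\varphi\in V.
\end{equation}
For two admissible pairs $(\Sigma,U)$, $(\Sigma^*,U^*)$ and a constant matrix $P$ with $P_{33}=0$, we have
\[
\Big|\int_ZP\,\Sigma\n U\cdot\Sigma^*\n U^*\Big|\le C\,|P|\,\e,
\]
where $C$ depends only on $\Lambda$.
\end{Lem}

\pf{Lemma \ref{one}} Set $j:=\Sigma\n U$, and denote by a bar the average over $B$. In the first two steps we construct $\xi\in H^1_0(0,\ell)$ such that $R:=j-\xi(x_3)e_3$ satisfies
\begin{equation}\label{axial}
\|R\|_2+\|\xi'\|_2\le C\sqrt\e,\qquad\|\xi\|_2\le C.
\end{equation}

\step{First}{The mean axial current.}
Taking $\varphi=U$ in \eqref{adm} and using the Poincar\'e inequality in $x_3$, we get $\|j\|_2^2\le C\min\big(1,\e(1+\ell)\big)$. If $\ell\le2$, then \eqref{axial} holds with $\xi=0$. Assume that $\ell>2$.

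Apply \eqref{adm} to functions of $x_3$ alone. The Riesz theorem provides $q\in H^1_0(0,\ell)$, with $\|q\|_{H^1}\le C\e$, such that $\int\bar j_3\varphi'=\int(q'\varphi'+q\varphi)$ for all $\varphi\in H^1_0(0,\ell)$. Thus $\xi_0:=\bar j_3-q'$ satisfies $\xi_0'=-q$ and $\|\xi_0\|_2^2\le C\min(1,\e\ell)$. It follows that
\[
\|\xi_0\|_\infty^2\le\ell^{-1}\|\xi_0\|_2^2+2\|\xi_0\|_2\|\xi_0'\|_2\le C\e.
\]
The function $\xi(t):=\xi_0(t)\min(1,t,\ell-t)$ then satisfies $\|\xi\|_2\le C$ and
\begin{equation}\label{mean}
\|\bar R_3\|_2+\|\xi'\|_2\le C\sqrt\e.
\end{equation}

\step{Second}{The current is almost axial.}
Let $\rho:=\Sigma^{-1}$, so that $|\rho|\le1$ and $\rho\ge\Lambda^{-2}I_3$. Let $m:=\rho e_3$ and
\[
\varphi:=U-\bar U-(m_1x_1+m_2x_2)\,\xi(x_3)\in V.
\]
Then $\bar\varphi=0$, and $\|\varphi\|_{H^1}\le C$ by the Poincar\'e--Wirtinger inequality in $B$. Since $\n U=\rho R+\xi m$, we have
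\[
\n\varphi=\rho R-\Big(\overline{(\rho R)_3}+(m_1x_1+m_2x_2)\,\xi'\Big)e_3.
\]
As $\bar\varphi=0$, we have $\int_Z\xi\,\partial_3\varphi=0$, so \eqref{adm} gives $\int_ZR\cdot\n\varphi\le C\e$. Hence
\[
\Lambda^{-2}\|R\|_2^2\le C\e+C\|R\|_2\big(\|\bar R_3\|_2+\|\xi'\|_2\big),
\]
and \eqref{axial} follows from \eqref{mean}.

\step{Third}{Conclusion.}
Decompose $j^*:=\Sigma^*\n U^*=\xi^*e_3+R^*$ in the same way. Since $P_{33}=0$,
\[
\int_ZPj\cdot j^*=\int_ZPR\cdot R^*+\sum_{i=1}^2\Big(P_{3i}\int_Zj_i\,\xi^*+P_{i3}\int_Zj_i^*\,\xi\Big).
\]
The first term is bounded by $C|P|\e$, by \eqref{axial}. For $i=1,2$, taking $\varphi=x_i\,\xi^*(x_3)$ in \eqref{adm} gives
\[
\Big|\int_Zj_i\,\xi^*\Big|\le C\e+\Big|\int_Zj_3\,x_i\,(\xi^*)'\Big|=C\e+\Big|\int_ZR_3\,x_i\,(\xi^*)'\Big|\le C\e,
\]
because $x_i$ has zero mean on $B$. The terms containing $j_i^*\,\xi$ are treated in the same way. \qed

\pf{Theorem \ref{th3}} Subtract $\beta_1\mathscr E(h)$ and divide by $\alpha_1$. We may then assume that $\alpha_1=1$ and that the two conductivities $\sigma$ and $\sigma^0$ are equal to $I_3$ outside $\omega$. In $\omega$ they are equal to $a\Sigma$ and $a\Sigma^*$ respectively, where
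\[
a\ge1,\qquad\Sigma:=I_3+\mathscr E(\eta),\qquad\Sigma^*:=\frac{1+|\eta|^2}{1+\eta_3^2}\,I_3.
\]
Since $\Sigma^{-1}=\big(I_3-\mathscr E(\eta)+\eta\otimes\eta\big)/(1+|\eta|^2)$, the matrix $P:=\Sigma^{-1}-(\Sigma^*)^{-1}$ satisfies $P_{33}=0$ and $|P|\le2$.

Let $f=-\divg F$ and $g=-\divg F^*$, with $\|F\|_2=\|f\|_{H^{-1}}$ and $\|F^*\|_2=\|g\|_{H^{-1}}$. Set $u:=\So_\sigma f$ and $w:=\So_{\sigma^0}g$. By \eqref{id},
\begin{equation}\label{id3}
\langle g,\So_\sigma f-\So_{\sigma^0}f\rangle=\sum_i\int_{Z_i}P\,\Sigma\n(\sqrt a\,u)\cdot\Sigma^*\n(\sqrt a\,w),
\end{equation}
where $Z_i$ is the $i$-th fiber. Let $Z_i':=B(z_i,2r_i)\times(0,L)$, and put
\[
N_i^2:=\int_{Z_i'}\big(\sigma\n u\cdot\n u+|F|^2\big),\qquad(N_i^*)^2:=\int_{Z_i'}\big(\sigma^0\n w\cdot\n w+|F^*|^2\big).
\]
The sets $Z_i'$ are disjoint, so $\sum_iN_i^2\le2\|F\|_2^2$ and $\sum_i(N_i^*)^2\le2\|F^*\|_2^2$.

Fix $i$. A dilation, under which $F$ and $F^*$ are transformed like gradients, multiplies $N_i^2$, $(N_i^*)^2$ and the $i$-th term of \eqref{id3} by the same factor. We may thus assume that $Z_i=Z$. By reflection and truncation in each cross-section, any $\varphi\in V$ has an extension $\tilde\varphi\in H^1_0(Z_i')$ with $\|\n\tilde\varphi\|_2\le C\|\varphi\|_{H^1(Z)}$, where $C$ is absolute. Testing the equation of $u$ with $\tilde\varphi$ gives
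\[
a\,\Big|\int_Z\Sigma\n u\cdot\n\varphi\Big|=\Big|\int_{Z_i'}F\cdot\n\tilde\varphi-\int_{Z_i'\setminus Z}\n u\cdot\n\tilde\varphi\Big|\le C_0N_i\,\|\varphi\|_{H^1(Z)},
\]
with an absolute constant $C_0\ge1$. Also $\|\n(\sqrt a\,u)\|_{L^2(Z)}\le N_i$. Therefore the pair $\big(\Sigma,\sqrt a\,u/(C_0N_i)\big)$ is admissible with $\e=a^{-1/2}$ and $\Lambda=1+K^2$. The same holds for $\big(\Sigma^*,\sqrt a\,w/(C_0N_i^*)\big)$. By Lemma \ref{one}, the $i$-th term of \eqref{id3} is at most $C_Ka^{-1/2}N_iN_i^*$ in absolute value; this is trivial if $N_iN_i^*=0$. Summing over $i$, we obtain
\[
\big|\langle g,\So_\sigma f-\So_{\sigma^0}f\rangle\big|\le C_K\,a^{-1/2}\,\|f\|_{H^{-1}}\|g\|_{H^{-1}},
\]
which proves the theorem. \qed

\end{document}
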